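\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newcommand\kk{\Bbbk}
\newcommand\ox{\otimes}
\newcommand\B{\mathfrak B}
\newcommand\tq{\tilde q}
\newcommand\n{\mathfrak n}
\DeclareMathOperator\E{E}
\DeclareMathOperator\Hy{H}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\GK{GKdim}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\id{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}

\title{Finite generation of cohomology for Nichols algebras\\ of finite Gelfand--Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which connected Nichols algebras over abelian groups, of finite positive Gelfand--Kirillov dimension in characteristic zero, have a finitely generated Yoneda algebra. They are the domains and the members of four explicit families, one of which starts with the super Jordan plane. When the eigenvalues of the group are roots of unity, only the domains and this last family have bosonizations with finitely generated cohomology. In particular, the Etingof--Ostrik conjecture does not extend to finite Gelfand--Kirillov dimension, either for Nichols algebras or for noetherian pointed Hopf algebras.
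\end{abstract}

\section{Introduction}

Finite generation of cohomology is what allows geometry to enter the representation theory of a Hopf algebra. Etingof and Ostrik \cite{EO} conjectured that it always holds in finite dimension. Reca and Solotar \cite{RS} proved that it holds for the super Jordan plane, a Nichols algebra of Gelfand--Kirillov dimension $2$, and for its bosonization, and they pointed out the analogy with the conjecture. This raises the question of which Nichols algebras of finite Gelfand--Kirillov dimension behave in the same way. We answer it for all abelian groups. Write $\E(R)=\Ext^\bullet_R(\kk,\kk)$. Our results are the following.

\begin{thmx}\label{main}
Let $V$ be a connected finite dimensional Yetter--Drinfeld module over an abelian group $\Gamma$, with $0<\GK\B(V)<\infty$. The Yoneda algebra $\E(\B(V))$ is finitely generated if and only if $\B(V)$ is a domain or $V$ belongs to one of the families {\rm(A), (J), (P), (S)} below.
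\end{thmx}

We say that a Hopf algebra $H$ has \emph{finitely generated cohomology} if $\E(H)$ is a finitely generated algebra and $\Ext^\bullet_H(\kk,M)$ is a finite $\E(H)$-module for every finite dimensional $M$.

\begin{thmx}\label{hopf}
Assume in addition that $\Gamma$ is generated by the support of $V$ and that its eigenvalues on $V$ are roots of unity. Then $\B(V)\#\kk\Gamma$ has finitely generated cohomology if and only if $\B(V)$ is a domain or $V$ belongs to the family {\rm(J)}.
\end{thmx}

\begin{thmx}\label{ring}
There is a noetherian pointed Hopf algebra $H=\B(V)\#\kk\mathbb Z^2$ of finite Gelfand--Kirillov dimension for which the ring $\E(H)$ is not finitely generated.
\end{thmx}

Let us explain the terminology. Write $V=\bigoplus_{i\in I}V_i$, where each \emph{component} $V_i$ is homogeneous of degree $g_i\in\Gamma$ and indecomposable under the group generated by all the $g_j$. Then $g_j$ acts on $V_i$ as $q_{ji}\exp(N_{ji})$, with $q_{ji}\in\kk^\times$ and commuting nilpotent operators $N_{ji}$. We call $q_{ii}$ the \emph{label} of $V_i$, and put $\tq_{ij}=q_{ij}q_{ji}$ for $i\ne j$. Two components \emph{interact} unless $\tq_{ij}=1$, $N_{ij}=0$ and $N_{ji}=0$. We call $V$ \emph{connected} if the resulting graph is connected.

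Following \cite{AAH}, a component $V_i$ is a \emph{point} if it has dimension one, a \emph{block} if $N_{ii}\neq0$, and a \emph{pale block} otherwise. When $\GK\B(V)$ is finite, a block has dimension $2$ and label $1$ (Jordan) or $-1$ (super Jordan). The four families are:
\begin{itemize}
\item[(A)] Two points of label $-1$, with $\tq_{12}$ not a root of unity.
\item[(J)] A super Jordan block $V_0$ and $n\ge0$ points $V_j$ of label $1$, with all $\tq_{ij}=1$ and $N_{j0}=-N_{00}$.
\item[(P)] A pale block $V_0$ and $n\ge1$ points $V_j$, all of label $-1$, with all $\tq_{ij}=1$ and every $N_{j0}$ of rank one.
\item[(S)] Two pale blocks of dimension $2$ and label $-1$, with $\tq_{12}=1$.
\end{itemize}
The super Jordan plane is the case $n=0$ of (J). The case $n=1$ is $\mathfrak L_-(1,1)$ in \cite{AAH}, the family (P) begins with $\mathfrak E_-$, and (S) is $\mathfrak S_{2,0}$ in \cite{AAM}. In contrast, Theorem~\ref{main} shows that finite generation fails for all the algebras $\mathfrak L(-1,\mathcal G)$, for the Cyclop algebras, and for $\mathfrak E_+$ and $\mathfrak E_\star$. It already fails for
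\[
U_q^+(\mathfrak{sl}(2|1))=\kk\langle x,y\rangle/(x^2,\ y^2x-(q+q^{-1})yxy+xy^2)
\]
when $q$ is not a root of unity.

Connectedness is no restriction. In general $\B(V)$ is the tensor product, twisted by a bicharacter, of the Nichols algebras of the connected parts, and so is its Yoneda algebra \cite{BO}. The finite dimensional factors fall under the conjecture of \cite{EO} itself, for which we refer to \cite{GK,MPSW,AAPW}; we prove nothing new about them. In odd characteristic, finite generation is known for finite dimensional analogues of some of the algebras in \cite{AAH}, see \cite{AN}, and for all finite dimensional Lie superalgebras \cite{D}.

We do not need a classification of the Nichols algebras of finite Gelfand--Kirillov dimension, a problem solved in \cite{AAH,AAM} only for some classes of $V$. We use only the diagonal case \cite{AG} and the case $\dim V\le3$, together with single blocks. The idea of the proof is as follows. If $\E(R)$ is finitely generated, then it detects every subalgebra $\kk[b]/(b^N)$ over which $R$ is free. On the other hand, a cycle in the image of an adjoint action is a boundary. These two requirements are rarely compatible.

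The first requirement comes from the standard technique of Koszul objects, and is close to the descent results of \cite{AAPW}. We also rely on the splitting technique of \cite{HS,AAH} and on an argument of Rosso \cite{Ro}. Lemma~\ref{face} is modelled on the slope subalgebras of shuffle algebras, as in \cite{N}.

Section~\ref{s2} collects what we need about Nichols algebras. Section~\ref{s3} proves the detection property and Section~\ref{s4} gives two obstructions to it. In Section~\ref{s5} we exclude all braidings outside the list. In Section~\ref{s6} we prove finite generation for those in the list, which completes Theorem~\ref{main}. Section~\ref{s7} treats bosonizations.

Throughout, $\kk$ is algebraically closed of characteristic zero. A non-zero scalar is \emph{generic} if it is not a root of unity.

\section{Nichols algebras over abelian groups}\label{s2}

Until Section~\ref{s7} we replace $\Gamma$ by the free abelian group $G$ with basis $(g_i)_{i\in I}$, which does not change the braiding. The \emph{group braiding} is $c(a\ox a')=h\cdot a'\ox a$ for $a$ of degree $h$. On $V_i\ox V_j$ we have $c^2=\tq_{ij}\exp(N_{ji})\ox\exp(N_{ij})$. An \emph{eigenvector} is a non-zero homogeneous common eigenvector of $G$. Its \emph{label} is the scalar by which its own degree acts on it. A \emph{pre-Nichols algebra} is a $G$-graded braided Hopf algebra between $T(V)$ and $\B(V)$. In this definition we allow the summands $V_i$ to be decomposable.

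Let $R$ be a pre-Nichols algebra, and write $V=U\oplus W$, where $U$ and $W$ are sums of some of the $V_i$. Let $B$ be the subalgebra generated by $U$. Then $R=K\#B$, where $K$ is a Hopf algebra in the category of Yetter--Drinfeld modules over $B\#\kk G$. The action on $K$ is the adjoint one, $(\ad u)a=ua-(g\cdot a)u$ for $u\in U$ of degree $g$. The algebra $K$ is generated by the space $K^1=(\ad B)W$ of primitive elements, and $R$ is free over $K$. If $R=\B(V)$, then $K=\B(K^1)$ \cite[Proposition 8.6]{HS}. We call this the \emph{splitting at $U$}.

For a Yetter--Drinfeld module $Z$ over $B\#\kk G$, let $\delta_1:Z\to U\ox Z$ be the degree one part of the $B$-coaction. For $u\in U$ of degree $g$ and $v\in Z$ of degree $h$, the Yetter--Drinfeld condition gives
\begin{equation}\label{yd}
\delta_1(u\cdot v)=u\ox v-h\cdot u\ox g\cdot v+(g\ox u)\,\delta_1(v).
\end{equation}
If $R=\B(V)$, then $\delta_1$ is injective on $(\ad B^+)W$, since there it is the component $\Delta_{1,*}$ of the coproduct.

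We will use the following known results.

\begin{theorem}\label{known}
Assume that $\GK\B(V)<\infty$.
\begin{enumerate}[\rm(a)]
\item \cite{AG,Ro} If all components are points $\kk x_i$, then the root system is finite. For $i\ne j$ there is $n\ge0$ with $(n+1)_{q_{ii}}(1-q_{ii}^n\tq_{ij})=0$, and the least such $n$ is the largest with $(\ad x_i)^nx_j\ne0$. Thus $q_{ii}=1$ forces $\tq_{ij}=1$, and $q_{ii}$ generic forces $\tq_{ij}=q_{ii}^{-n}$.
\item \cite[Theorem 1.2.2]{AAH} If $V=V_1$ is a block, then $\dim V_1=2$ and $q_{11}=\pm1$.
\item \cite[\S4]{AAH} Let $V=V_1\oplus\kk w$ be connected, with $V_1$ as in {\rm(b)}, and write $N_{21}=-\frac m2N_{11}$. Then $m$ is a positive integer, even if $q_{11}=-1$, and $q_{22}$ is a root of unity. Either $\tq_{12}=1$, or $\tq_{12}=q_{11}=q_{22}=-1$ and $m=2$. In both cases $m$ is the largest integer with $(\ad V_1)^mw\ne0$.
\item \cite[Theorem 8.1.3]{AAH} If $V$ is the sum of a pale block $V_1$ of dimension $2$ and a point, then $q_{11}=-1$ and $(\tq_{12},q_{22})$ is one of $(1,1)$, $(1,-1)$, $(-1,-1)$.
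\end{enumerate}
\end{theorem}

These statements apply to braided subspaces of an arbitrary $V$ with $\GK\B(V)<\infty$. By (d), every pale block has label $-1$. Every block has label $\pm1$ and dimension $2$. Indeed, by (b) the Jordan blocks of $N_{ii}$ have size at most $2$, and if $\dim V_i>2$, then $V_i$ contains a block and a point with $m=-2$, contrary to (c).

We need one more fact from \cite[\S4.2]{AAH}. Suppose that $\tq_{12}=1$ in (c), choose a basis $x,y$ of $V_1$ with $N_{11}y=x$, and split at $V_1$. Then
\begin{equation}\label{string}
z_n=(\ad y)^nw,\qquad 0\le n\le m,
\end{equation}
is a basis of $K^1$ consisting of eigenvectors killed by $\ad x$. The coaction takes values in the subalgebra generated by $x$, $xy+yx$ and $G$. Hence the braiding of $K^1$ is the group braiding. This remains true if we add to $W$ further points of this kind, or components that do not interact with $V_1$.

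\begin{lemma}\label{free}
Let $K$ be a connected graded Hopf algebra in a Yetter--Drinfeld category. Let $A$ be a graded space of primitive elements that is stable under the action, and let $S$ be the subalgebra it generates. Then $K$ is a free right $S$-module.
\end{lemma}
\begin{proof}
We have $c(K\ox S^+)\subseteq S^+\ox K$ and $\Delta(S)\subseteq S\ox K$. If $\pi:K\to K/KS^+$ is the projection, it follows that
\[
(\pi\ox\id)\Delta(es)=\big((\pi\ox\id)\Delta(e)\big)(1\ox s),\qquad e\in K,\ s\in S.
\]
For homogeneous $e$, the term of highest degree in the first factor is $\pi(e)\ox s$. So homogeneous lifts of a basis of $K/KS^+$, which generate $K$ over $S$, are independent over $S$.
\end{proof}

\begin{lemma}\label{face}
Let $V=V_0\oplus V_1\oplus V_2$. For $s=1,2$, let $A_s$ be a non-zero $G$-submodule of $(\ad V_0)^{n_s}V_s\subseteq\B(V)$. The subalgebra $S$ generated by $A=A_1\oplus A_2$ is a pre-Nichols algebra of $A$ with its group braiding, and $\B(V)$ is a free right $S$-module.
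\end{lemma}
\begin{proof}
Split at $V_0$, and grade by $d(g_0)=1$, $d(g_s)=-n_s$. The space $A\oplus K^1_{d>0}$ is stable under the action. By Lemma~\ref{free}, $K$ is free over the subalgebra $S'$ that it generates. The algebra $S'$ lives in degrees $d\ge0$, its part of degree zero is $S$, and $\Delta(S')\subseteq S'\ox K$.

Let $p:S'\to S$ be the projection and put $\rho=(p\ox\id)\Delta|_{S'}$. The braiding of $K$ differs from the group braiding by terms that raise $d$ in the first factor, and $p$ kills these. Thus $\rho$ is multiplicative for the group braiding. We have $\rho(a)=a\ox1+1\ox a$ on $A$ and $\rho(a)=1\ox a$ on $K^1_{d>0}$. So $\rho(S')\subseteq S\ox S'$, and $\rho$ makes $S$ a pre-Nichols algebra of $A$.

Finally, let $\pi:S'\to S'/S'S^+$ be the projection. For $e$ of degree $h$ and $s\in S$, the term of $(\id\ox\pi)\rho(es)$ of highest degree in the second factor is $h\cdot s\ox\pi(e)$. As in Lemma~\ref{free}, this shows that $S'$ is free over $S$.
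\end{proof}

The next lemma is Rosso's growth argument \cite{Ro}.

\begin{lemma}\label{bounded}
Let $R$ be a pre-Nichols algebra of $\kk z\oplus W$ with $\GK R<\infty$. Then $(\ad z)^nW=0$ for large $n$.
\end{lemma}
\begin{proof}
Otherwise, split at $\kk z$ and choose $0\ne a_n\in M_n=(\ad z)^nW$ for every $n$. The braiding of $K^1$ maps $M_a\ox M_b$ into $\sum_{i\ge0}M_{b+i}\ox M_{a-i}$. For $n_1<\dots<n_r$, consider the component in $(K^1)^{\ox r}$ of the iterated coproduct of $a_{n_1}\cdots a_{n_r}$. Moving $a_{n_j}$ to the front gives a first factor of degree at least $n_j$. By induction on $r$, the lexicographically least term is therefore $a_{n_1}\ox\dots\ox a_{n_r}$. So all these products are linearly independent. Since $a_n$ has degree $n+1$, the growth of $R$ is not polynomial.
\end{proof}

\section{Restriction in cohomology}\label{s3}

Let $R$ be a connected algebra with a grading that refines its $\mathbb N$-grading. We call a homogeneous element $b\in R^+$ a \emph{test element} if the subalgebra $T$ it generates is $\kk[b]/(b^N)$, with $N\ge2$, and $R$ is a free right $T$-module. For $k\ge1$ the bar cycle
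\[
\zeta_k(b)=[\,b\,|\,b^{N-1}|\cdots|\,b\,|\,b^{N-1}]
\]
of length $2k$ spans $\Tor^T_{2k}(\kk,\kk)$. We say that $R$ is \emph{good} if $\GK R<\infty$ and, for every test element $b$, some $\zeta_k(b)$ is not a boundary in the bar complex of $R$.

\begin{proposition}\label{detect}
If $R=\B(V)$ has finite Gelfand--Kirillov dimension and $E=\E(R)$ is finitely generated, then $R$ is good.
\end{proposition}
\begin{proof}
The $G$-graded right $R$-modules form a monoidal category, with
\[
(x\ox y)r=\sum x\,(h\cdot r_{(1)})\ox y\,r_{(2)}\qquad\text{for $y$ of degree $h$.}
\]
Let $\kk_g$ be the trivial module in degree $g$. Then $X\langle g\rangle=\kk_g\ox X$ is a shift of degrees, while $X\ox\kk_g$ is also twisted by the automorphism $g$ of $R$. In the derived category put $\Hy(X,Y)=\bigoplus_{g,n}\Hom(X\langle g\rangle,Y[n])$. Each $E^n$ is finite dimensional, so $E=\Hy(\kk,\kk)$.

A class $f:\kk_g\to\kk[n]$ gives a natural map $f_X=f\ox X:X\langle g\rangle\to X[n]$. Composition with $f_Y$ makes $\Hy(X,Y)$ a left $E$-module, naturally in $X$. The formula $f\ox\kk_h=\kk_h\ox{}^hf$ defines an action of $G$ on $E$ that preserves both gradings. For $u:X\langle h\rangle\to Y[m]$, naturality gives
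\begin{equation}\label{comm}
f\cdot u=\pm\,u\circ({}^hf)_X\langle h\rangle .
\end{equation}
For $X=Y=\kk$ this is the braided commutativity of $E$, compare \cite[Corollary 3.13]{MPSW}.

Choose homogeneous generators $f_1,\dots,f_r\in E^+$ such that ${}^hf_i\in\kk^\times f_i+\sum_{j<i}\kk f_j$ for all $h$. Let $J_i$ be the ideal generated by $f_1,\dots,f_i$. By \eqref{comm}, $f_i$ is normal modulo $J_{i-1}$. Hence $E$ is noetherian \cite[Lemma 8.2]{ATV}.

Put $X_0=\kk$, and let $X_i$ be the cone of $(f_i)_{X_{i-1}}$. Up to shifts there is an exact sequence of $E$-modules
\begin{equation}\label{les}
0\to\operatorname{coker}\phi\to\Hy(X_i,Y)\to\ker\phi\to0,
\end{equation}
where $\phi$ is the endomorphism of $\Hy(X_{i-1},Y)$ given by $\phi(u)=\pm({}^{h^{-1}}\!f_i)\cdot u$ for $u$ as above.

Take first $Y=\kk$. By induction, $\Hy(X_i,\kk)$ is a finite $E$-module on which $J_i$ acts nilpotently. Indeed, every graded submodule $L$ of $\ker\phi$ or of $\operatorname{coker}\phi$ satisfies $J_iL=J_{i-1}L$. Thus $\Hy(X_r,\kk)$ is finite dimensional, and the minimal graded free resolution of $X_r$ is finite.

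Now let $b$ be a test element, and let $Y$ be the graded module coinduced from the trivial $T$-module. Since $R$ is free over $T$, the space $\Hy(X,Y)$ is $\Ext^\bullet_T(X,\kk)$. For $X=X_r$ it is bounded, because $X_r$ has finite projective dimension over $T$. It is finite dimensional in each degree, because $X_r$ is built from finitely many copies of $\kk$.

We show by descending induction that $\Hy(X_i,Y)$ is a finite $E$-module for all $i$. If this holds for $i$, then $\operatorname{coker}\phi$ is finite by \eqref{les}. It maps onto $\Hy(X_{i-1},Y)/E^+\Hy(X_{i-1},Y)$, so the graded Nakayama lemma gives the claim for $i-1$.

For $i=0$ we obtain, using \eqref{comm} again, that $\E(T)$ is a finite module over the image of the restriction map $E\to\E(T)$. This image is finitely generated and infinite dimensional. It is therefore non-zero in some degree $2k>0$, and then $\zeta_k(b)$ is not a boundary.
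\end{proof}

Clearly, a graded subalgebra over which a good algebra is free is again good, also after refining its grading. So if $\B(V)$ is good, then so are the algebras $K$ of the splittings and the algebras $S$ of Lemma~\ref{face}. By two applications of Lemma~\ref{free}, so is $\B(\bigoplus_{j\in J}W_j)$ whenever $J\subseteq I$ and the subspaces $W_j\subseteq V_j$ are stable under all $g_i$ with $i\in J$. We use these facts without further mention.

\section{Two obstructions}\label{s4}

Let $R=K\#B$ be a pre-Nichols algebra split at $U$. The bar complex of $K$, with terms $(K^+)^{\ox n}$, is a complex of Yetter--Drinfeld modules over $B\#\kk G$. Let $Z$ be its module of cycles.

\begin{lemma}\label{boundary}
Every element of $B^+\cdot Z$ is a boundary in the bar complex of $R$.
\end{lemma}
\begin{proof}
An element $u\in U$ of degree $g$ acts by
\begin{equation}\label{action}
[a_1|\cdots|a_n]\mapsto\sum_i[\,g\cdot a_1|\cdots|g\cdot a_{i-1}|(\ad u)a_i|a_{i+1}|\cdots|a_n].
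\end{equation}
In the bar complex of $R$, a null homotopy for this map is given, up to sign, by
\[
[a_1|\cdots|a_n]\mapsto\sum_{i=0}^n(-1)^i[\,g\cdot a_1|\cdots|g\cdot a_i|u|a_{i+1}|\cdots|a_n].\qedhere
\]
\end{proof}

\begin{proposition}\label{top}
Let $R=\B(U\oplus W)$ be good. Let $b\in K^1$ be an eigenvector with $(\ad U)b=0$, whose label is a root of unity different from $1$. Then the square of the group braiding has finite order on $U\ox b$.
\end{proposition}
\begin{proof}
Let $N$ be the order of the label. Since $\ad U$ kills $b$, the braiding of $K^1$ acts on $b\ox b$ by the label, so $b$ generates $\kk[b]/(b^N)$ in $K=\B(K^1)$. By Lemma~\ref{free}, $b$ is a test element.

The cycle $\zeta=\zeta_k(b)$ is an eigenvector killed by $U$. The operator $c^2$ on $U\ox\zeta$ is the $kN$-th power of $c^2$ on $U\ox b$. If the latter has infinite order, there is a homogeneous $u\in U$, of degree $g$ say, with $u\ox\zeta-c^2(u\ox\zeta)=u'\ox\zeta\ne0$. Since $u\cdot\zeta=0$, formula \eqref{yd} gives
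\[
u'\ox\zeta=-(g\ox u)\delta_1(\zeta)\in U\ox u\cdot Z .
\]
Hence $\zeta\in u\cdot Z$. By Lemma~\ref{boundary}, every $\zeta_k(b)$ is a boundary, a contradiction.
\end{proof}

\begin{proposition}\label{move}
Let $R$ be a good pre-Nichols algebra of $\kk z\oplus W$. Assume that the label $q$ of $z$ is $1$ or generic, that $W$ lies in a single degree, and that $w^2=0$ for all $w\in W$. Then $(\ad z)W=0$.
\end{proposition}
\begin{proof}
Split at $\kk z$. By Lemma~\ref{bounded} there is a largest $n$ with $(\ad z)^nW\ne0$. Suppose that $n\ge1$, and choose an eigenvector $b=(\ad z)^nw$. The $q$-multinomial coefficients do not vanish, so
\[
z^{nl}\cdot w^{\ox l}\in\kk^\times b^{\ox l}\qquad\text{for all }l\ge1 .
\]
For $l=2$ this gives $b^2=0$, and then $b$ is a test element by Lemma~\ref{free}. For $l=2k$ it shows that $\zeta_k(b)\in z\cdot Z$, because $w^{\ox 2k}$ is a cycle. This contradicts Lemma~\ref{boundary}.
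\end{proof}

\section{Necessary conditions}\label{s5}

In this section $V$ is connected and $\B(V)$ is good. We begin with pairs of components.

\begin{proposition}\label{pairs}
Let $i\ne j$.
\begin{enumerate}[\rm(i)]
\item If $V_i$ is a pale block and $N_{ji}\neq0$, then $q_{jj}=-1$, $\tq_{ij}=1$, and $N_{ji}$ has rank one.
\item A block interacts only with components of label $1$.
\item A point of generic label interacts only with points of generic label.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Put $N=N_{ji}$ and let $w\in V_j$ be an eigenvector. Theorem~\ref{known}(d) leaves three possibilities for $(\tq_{ij},q_{jj})$. Let $U\subseteq V_i$ be an $N$-stable subspace on which $N\ne0$, and split $\B(U\oplus\kk w)$ at $U$. Here $B=\Lambda U$, and \eqref{yd} gives
\[
\delta_1(u_1\cdots u_n\cdot w)=\sum_k\pm(1-\tq_{ij}e^N)u_k\ox u_1\cdots\widehat{u_k}\cdots u_n\cdot w .
\]
By induction on the degree, $K^1\cong\Lambda\big(U/\ker(1-\tq_{ij}e^N)\big)$.

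The top degree of $K^1$ is thus the rank $r$ of $1-\tq_{ij}e^N$ on $U$. It is spanned by an eigenvector $b$ of label $(-\tq_{ij})^rq_{jj}=\pm1$. On $U\ox b$ the unipotent part of $c^2$ is $e^N\ne1$. By Proposition~\ref{top} the label must be $1$.

Taking $\dim U=2$ excludes $(1,1)$, where $r=1$, and $(-1,-1)$, where $r=2$. In the remaining case $r$ must be odd for every such $U$. Along a complete $N$-stable flag the rank grows by at most one at each step, so $N$ has rank one.

(ii) Let $V_j$ be a block, let $q_{ii}\neq1$, and let $w\in V_i$ be an eigenvector. Suppose that $V_j\oplus\kk w$ is connected, and split at $V_j$. With $m$ as in Theorem~\ref{known}(c), choose an eigenvector $b\in(\ad V_j)^mw$. Its label is $q_{jj}^{m^2}\tq_{ij}^{\,m}q_{ii}=q_{ii}$, a root of unity different from $1$. Its degree acts on $V_j$ with unipotent part $\exp(\frac m2N_{jj})\ne1$. This contradicts Proposition~\ref{top}. Hence $\tq_{ij}=1$ and $N_{ij}=0$.

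Suppose next that $N_{ji}\ne0$. Then $V_i$ is a pale block or a super Jordan block. In both cases $q_{ii}=-1$, the operator $N_{ji}$ has rank one, and $N_{ji}^2=N_{ji}N_{ii}=0$. Split $\B(V_i\oplus V_j)$ at $V_i$. Choose $u$ with $u_0=N_{ji}u\ne0$ and an eigenvector $x\in V_j$, and put $z=(\ad u)x$.

By \eqref{yd}, $\delta_1(z)=-u_0\ox x$ and $(\ad\ker N_{ji})V_j=0$. It follows that $z$ is an eigenvector, and \eqref{yd} then gives $(\ad u_0)z=0$. So $V_j\oplus\kk z$ is a braided subspace of $K^1$ with the group braiding. The degree $g_ig_j$ of $z$ acts on $V_j$ with unipotent part $\exp(N_{jj})$. This is the case $m=-2$, which Theorem~\ref{known}(c) forbids.

(iii) Let $V_i=\kk x$ have generic label $q$ and interact with $V_j$. By (i) and (ii), $N_{ij}=0$. So $\tq_{ij}=q^{-n}$ with $n\geq1$, and $q_{jj}\neq1$, by Theorem~\ref{known}(a). For an eigenvector $w\in V_j$, the element $b=(\ad x)^nw$ is killed by $\ad x$ and has label $q_{jj}$. On $x\ox b$ we have $c^2=q^n$. By Proposition~\ref{top}, $q_{jj}$ is generic, and so $V_j$ is a point.
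\end{proof}

By Theorem~\ref{known}(a) and Proposition~\ref{pairs}(i), a point of label $1$ interacts only with blocks. Since $V$ is connected, one of the following holds:
\begin{enumerate}[(1)]
\item all components are points of generic label;
\item all components are blocks or points of label $1$;
\item there are no blocks, and all labels are roots of unity different from $1$.
\end{enumerate}

\begin{lemma}\label{sj}
If $V$ has a super Jordan block $V_0$, then $V$ belongs to {\rm(J)}.
\end{lemma}
\begin{proof}
By Proposition~\ref{pairs}(ii), $V_0$ interacts with no other block, and its neighbours are points of label $1$. Let $V_j=\kk w$ be one of them, so that $\tq_{0j}=1$. Use the notation \eqref{string}. The element $z_n$ has label $(-1)^n$.

Let $V_l$ be another block, and split $\B(V_0\oplus V_j\oplus V_l)$ at $V_0$. Then $K$ is a good Nichols algebra with the group braiding. By Proposition~\ref{pairs}(ii), the point $\kk z_1$ does not interact with $V_l$. Its degree is $g_0g_j$, so $N_{jl}=0$. Thus $V_0$ is the only neighbour of $V_j$.

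It remains to see that $m=2$. Split $\B(V_0\oplus V_j)$ at $V_0$. The algebra $K$ is generated by the skew-commuting elements $z_n$, with the only further relations $z_n^2=0$ for odd $n$. In particular $b=z_{m-1}$ is a test element.

The element $x$ acts by zero on the tensor powers of $K$. Modulo the ideal generated by $x$ in $B\#\kk G$, the element $y^2$ is skew-primitive and commutes with $g_0^2$. As $y^2\cdot z_n=z_{n+2}$ and $z_{m+1}=0$, the multinomial formula gives
\[
(y^2)^{k(m-2)}\cdot z_1^{\ox2k}\in\kk^\times\zeta_k(b).
\]
If $m>2$, this contradicts Lemma~\ref{boundary}.
\end{proof}

\begin{lemma}\label{diag}
In case {\rm(3)}, if all components are points $\kk x_i$, then $\B(V)$ is finite dimensional or $V$ belongs to {\rm(A)}.
\end{lemma}
\begin{proof}
The root system is finite. We use the reflections and the PBW basis of \cite{H}. Suppose first that all $\tq_{ij}$ are roots of unity. Every iterated reflection of $V$ is connected, and its labels are roots of unity. They differ from $1$ by Theorem~\ref{known}(a). So all PBW generators have finite height and $\B(V)$ is finite dimensional.

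Suppose now that $q=\tq_{12}$ is generic, and let $N$ be the order of $q_{11}$. After reflecting at $1$, the label of $2$ is $q^{N-1}$ and the new $\tq_{12}$ is $q^{-1}$, both up to roots of unity. Theorem~\ref{known}(a) forces $N=2$. By symmetry, both ends of any generic edge have label $-1$.

Suppose that there is a third vertex such that $r=\tq_{23}$ and $s=\tq_{13}$ are not both $1$. The element $z=(\ad x_1)x_2$ has label $q$. Apply Lemma~\ref{face} to $\kk z\oplus\kk x_3$. On $z\ox x_3$ we have $c^2=rs$, so $rs=q^{-n}$ with $n\ge0$.

If $n\ge1$, then $r$ or $s$ is generic. Hence $q_{33}=-1$ and $x_3^2=0$, while $(\ad z)x_3\ne0$. This contradicts Proposition~\ref{move}.

If $n=0$, then $s\neq1$ and $z'=(\ad x_1)x_3\ne0$. Apply Lemma~\ref{face} to $\kk z\oplus\kk z'$. On $z\ox z'$ we have $c^2=qrs=q$, which contradicts Theorem~\ref{known}(a). So there is no third vertex.
\end{proof}

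\begin{lemma}\label{pale}
If $V$ has a pale block, then $V$ belongs to {\rm(P)} or {\rm(S)}.
\end{lemma}
\begin{proof}
We are in case (3). Write $j\to i$ if $N_{ji}\neq0$. The pale blocks are exactly the targets of arrows. If $j\to i$, then $q_{ii}=q_{jj}=-1$, $\tq_{ij}=1$ and $N_{ji}$ has rank one, by Proposition~\ref{pairs}(i). Fix an eigenvector $x_j$ in each $V_j$.

\emph{Step 1: all $\tq_{ij}$ equal $1$.} Otherwise, by connectedness, there are an arrow $j\to i$ and a third vertex $l$ such that $r=\tq_{lj}$ and $s=\tq_{li}$ are not both $1$. The space $(\ad V_i)x_j$ is spanned by an eigenvector $z$ of label $1$. Lemma~\ref{face} applied to $\kk z\oplus\kk x_l$, together with Theorem~\ref{known}(a), gives $rs=1$. Hence $s\ne1$, and therefore $N_{li}=0$.

By \eqref{yd}, the map $u\mapsto(\ad u)x_l$ is a bijection from $V_i$ onto $W=(\ad V_i)x_l$. The degree of $W$ acts on $W$ by a scalar. The degree of $z$ acts on $W$ with unipotent part $\exp(N_{ji})\ne1$. By Lemma~\ref{face}, $\kk z\oplus W$ generates a good pre-Nichols algebra, in which $(\ad z)W\ne0$. By Theorem~\ref{known}(d), $W$ has label $-1$.

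Let $0\neq w=(\ad u)x_l\in W$, and split $\B(\kk u\oplus\kk x_l)$ at $\kk u$. There $w$ is an eigenvector of label $-1$ killed by $\ad u$, so $w^2=0$. This contradicts Proposition~\ref{move}.

\emph{Step 2: there are no distinct $l,i,j$ with $l\to i$ and either $i\to j$ or $l\to j$.} Suppose that there are. The space $(\ad x_l)V_i$ is spanned by an eigenvector $z$ of label $1$. By Lemma~\ref{face}, $\kk z\oplus V_j$ generates a good pre-Nichols algebra. All elements of $V_j$ have square zero. By Proposition~\ref{move},
\begin{equation}\label{commutes}
zv-(g_lg_i\cdot v)z=0\qquad\text{for all }v\in V_j.
\end{equation}
If $N_{lj}=0$, then $N_{ij}\ne0$. So $\kk z$ and $V_j$ interact, and \eqref{commutes} fails already in their Nichols algebra.

Suppose that $N_{lj}v\neq0$ for some $v$. For $f\in V_i^*$ consider the skew derivation $\partial=(\id\ox f)\Delta$ of $\B(V)$, which satisfies $\partial(aa')=a\,\partial(a')+\partial(a)\,g_i\cdot a'$. We have $\partial((\ad x_l)u)=-f(N_{li}u)\,x_l$, so we can choose $f$ with $\partial(z)=x_l$. Applying $\partial$ to \eqref{commutes} gives $(\ad x_l)(g_i\cdot v)=0$. By \eqref{yd} this means $N_{lj}v=0$, a contradiction.

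\emph{Step 3.} By Step 1 the arrows connect $I$, and all labels are $-1$. Suppose that $i\to j\to i$ for some $i,j$. By Step 2 there is no other vertex. Each of $V_i$, $V_j$ is indecomposable under a single nilpotent operator of rank one, so has dimension $2$. This is (S).

Otherwise, by Step 2, no vertex is both a source and a target, and each source has only one outgoing arrow. So the sources are points, and by connectedness there is only one target. This is (P).
\end{proof}

Proposition~\ref{detect} and the last three lemmas give the following result.

\begin{theorem}\label{necessary}
Let $V$ be connected, with $0<\GK\B(V)<\infty$ and $\E(\B(V))$ finitely generated. Then either every label is $1$ or generic, or $V$ belongs to one of {\rm(A), (J), (P), (S)}.
\end{theorem}

\section{Finitely generated Yoneda algebras}\label{s6}

Let $R=\B(V)$. A $G$-stable filtration of $V$ on whose quotients $G$ acts by scalars induces a filtration of $R$. The algebra $\gr R$ is a pre-Nichols algebra of the diagonal braided vector space $\gr V$ \cite[\S3.4]{AAH}, and there is a multiplicative spectral sequence $\E(\gr R)\Rightarrow\E(R)$. If all $\tq_{ij}=1$ and all labels are $\pm1$, the braiding of $\gr V$ is symmetric. Then $\gr R$ is the enveloping algebra of a graded colour Lie superalgebra $\n$ generated by $\n_1=\gr V$ \cite{Kh}.

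\begin{proposition}\label{domain}
Let $V$ be connected with $\GK R<\infty$. Then $R$ is a domain if and only if every label is $1$ or generic. In that case $\E(R)$ is finite dimensional.
\end{proposition}
\begin{proof}
An eigenvector in $V$ whose label is a root of unity different from $1$ is nilpotent. Conversely, suppose that every label is $1$ or generic. By Theorem~\ref{known}, there are no pale blocks, and either all labels are $1$ and all $\tq_{ij}=1$, or all components are points of generic label.

In the first case $\n$ has no odd part, and it is finite dimensional because $\GK R<\infty$. In the second case the root system is finite and reflections preserve the labels, so all PBW generators have infinite height \cite{H}. In both cases, passing to associated graded algebras leads to a skew polynomial ring in finitely many variables; see \cite[\S4]{HY} for the second case. Such a ring is a domain with finite dimensional Yoneda algebra, and both properties lift.
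\end{proof}

\begin{proposition}\label{aps}
If $V$ belongs to {\rm(A), (P)} or {\rm(S)}, then $\GK R<\infty$ and $\E(R)$ is finitely generated.
\end{proposition}
\begin{proof}
In (A) the positive roots are $\alpha_1$, $\alpha_1+\alpha_2$, $\alpha_2$, of heights $2,\infty,2$. Comparing Hilbert series gives $R=\kk\langle x_1,x_2\rangle/(x_1^2,x_2^2)$. This algebra is Koszul, with $\E(R)=\kk\langle\xi_1,\xi_2\rangle/(\xi_1\xi_2,\xi_2\xi_1)$.

In (P) and (S) all products of two operators $N_{ji}$ on one component vanish, since they are commuting nilpotent operators of rank at most one. Filter $V$ by the span of its eigenvectors. The leading term of a relation of $R$ is a relation of $\gr R$. Each component generates an exterior algebra. We claim that $\n_3=0$.

In (P), let $V_j=\kk x_j$ for $j\ne0$. The $x_j$ skew-commute. By \eqref{yd}, $(\ad x_j)u=0$ for $u\in\ker N_{j0}$, and $(\ad x_l)(\ad x_j)V_0=0$ for all $l,j\neq 0$. So $\n_3$ is spanned by the brackets $[u',[u,x_j]]$ with $u,u'\in\gr V_0$. Such a bracket is alternating in $u,u'$ and vanishes when $u$ lies in a hyperplane. It is therefore zero.

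In (S), choose bases $u,u_0=N_{21}u$ of $V_1$ and $v,v_0=N_{12}v$ of $V_2$. The tensors $u_0\ox v_0$ and $u_0\ox v-u\ox v_0$ are fixed by $c^2$. Hence $[u_0,v_0]=0$ and $[u_0,v]=[u,v_0]$ in $\n$. The part of $\n_3$ of degree $g_1^2g_2$ is spanned by $[u,[u_0,v_0]]=0$ and $[u,[u_0,v]]=[u,[u,v_0]]=0$. The part of degree $g_1g_2^2$ vanishes by symmetry.

So $\n=\n_1\oplus\n_2$, with $\n_2$ even and central. In particular $\GK R<\infty$. The quotient of $\gr R$ by $\n_2$ is a quantum exterior algebra $\Lambda$, and $\E(\Lambda)$ is a skew polynomial ring on generators of degree one. By the Hochschild--Serre spectral sequence, $\E(\gr R)$ is a finite $\E(\Lambda)$-module. Classes of degree one are permanent cycles in $\E(\gr R)\Rightarrow\E(R)$, since $\E^1(R)=V^*$. The limit term is therefore a finite module over the noetherian ring $\E(\Lambda)$, and $\E(R)$ is finitely generated.
\end{proof}

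For the last family we use the following sequence. Let $R=Q[y;g,\delta]$ be a graded Ore extension of a connected algebra $Q$. Then $\kk\ox_QR=\kk[y]$. The exact sequence $0\to\kk[y]\xrightarrow{y}\kk[y]\to\kk\to0$ of right $R$-modules gives an exact sequence of $\E(R)$-modules
\begin{equation}\label{wang}
\cdots\to\E^{n-1}(Q)\to\E^n(R)\xrightarrow{\ \mathrm{res}\ }\E^n(Q)\xrightarrow{\ \delta^*\ }\E^n(Q)\to\cdots,
\end{equation}
where $\delta^*$ is the transpose of the map \eqref{action} with $\delta$ in place of $\ad u$.

\begin{proposition}\label{jfamily}
If $V$ belongs to {\rm(J)}, then $\GK R<\infty$. Moreover, there are $G$-eigenvectors $f_0,\dots,f_n\in\E^2(R)$, of degrees $g_0^2$ and $(g_0g_j)^2$, such that $\E(R)$ is a finite module over the subalgebra they generate.
\end{proposition}
\begin{proof}
The super Jordan plane has the basis $x^a(xy+yx)^by^c$ with $a\le1$, and the relations $x^2=0$ and $y^2x-xy^2=\pm xyx$, the sign depending on the normalization of $x$ \cite{AAH,RS}. Split at $V_0$. For each point $V_j$ let $z_{j0},z_{j1},z_{j2}$ be the elements \eqref{string}.

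Let $Q$ be the subalgebra generated by $x$, $xy+yx$ and all $z_{jt}$. These generators skew-commute, and the only other relations are $x^2=0$ and $z_{j1}^2=0$. We have $R=Q[y;g_0,\ad y]$, so $\GK R<\infty$. The algebra $\E(Q)$ is generated by the skew-commuting dual classes of degree one. The classes $\xi$ and $\xi_{j1}$, dual to $x$ and $z_{j1}$, are not nilpotent, and the others have square zero.

The relation $x^2=0$ is the only relation of $R$ in degree $g_0^2$. Let $f_0$ be the dual class. It restricts to $\xi^2$.

In degree $(g_0g_j)^2$ the space $\E^2(Q)$ has the basis $\xi_{j1}^2$, $\xi_{j0}\xi_{j2}$. In degree $g_0g_j^2$ it is spanned by $\xi_{j0}\xi_{j1}$, and $\E^1(Q)$ vanishes. Apply $\ad y$ to the cycle $[z_{j0}|z_{j1}]-\lambda[z_{j1}|z_{j0}]$, where $z_{j0}z_{j1}=\lambda z_{j1}z_{j0}$. The result has a non-zero coefficient on $[z_{j0}|z_{j2}]$. Hence $\delta^*(\xi_{j0}\xi_{j2})\ne0$. By \eqref{wang}, $\E^2(R)$ is one dimensional in degree $(g_0g_j)^2$. It is spanned by a class $f_j$ that restricts to $\xi_{j1}^2+\mu_j\xi_{j0}\xi_{j2}$ for some $\mu_j\in\kk$.

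Each $f_j$ spans a homogeneous component, so it is an eigenvector. By braided commutativity the $f_j$ skew-commute, and so they generate a noetherian algebra. The algebra $\E(Q)$ is a finite module over it. By \eqref{wang}, so is $\E(R)$.
\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{necessary} and Propositions~\ref{domain}, \ref{aps} and~\ref{jfamily}.

\section{The Yoneda algebra of $\B(V)\#\kk\Gamma$}\label{s7}

Let $V$ and $\Gamma$ be as in Theorem~\ref{hopf}, and put $R=\B(V)$ and $H=R\#\kk\Gamma$. The group $\Gamma$ is a quotient of $G$. We grade $H$ by $G$, with $\kk\Gamma$ in degree zero. There is a spectral sequence
\begin{equation}\label{lhs}
\Hy^p(\Gamma,\Ext^q_R(X,M))\Rightarrow\Ext_H^{p+q}(X,M),
\end{equation}
with finitely many non-zero columns.

Given homogeneous classes $e_1,\dots,e_r\in\E(H)$ of positive even degree, let $\kappa$ be the tensor product of their cones. Then $\Ext^\bullet_H(\kk,M)$ is a finite module over $\kk[e_1,\dots,e_r]$ if and only if $\Ext^\bullet_H(\kappa,M)$ is finite dimensional. This standard fact follows from the two inductions in the proof of Proposition~\ref{detect}, the $e_i$ now acting centrally. The same equivalence holds for $\Ext^\bullet_R$, by restriction.

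\begin{proof}[Proof of Theorem~\ref{hopf}]
Assume that $H$ has finitely generated cohomology. Choose the $e_i$ so that $\E(H)$ is finite over them. Then $\Ext_H^\bullet(\kappa,\kk_\chi)$ is finite dimensional for every character $\chi$ of $\Gamma$.

Each $G$-homogeneous component of $\Ext^\bullet_R(\kappa,\kk)$ is a finite dimensional $\Gamma$-module. Its characters lie in the finite group $X$ generated by the characters occurring in $V$. If the component is non-zero, it has an eigenvector in its lowest cohomological degree. By \eqref{lhs} this gives a non-zero class in $\Ext^\bullet_H(\kappa,\kk_\chi)$, in the same $G$-degree, for some $\chi\in X$. So only finitely many components are non-zero. It follows that $\E(R)$ is a finite module over the image of $\E(H)$.

In particular $\E(R)$ is finitely generated, and Theorem~\ref{main} applies. The family (A) is excluded by the assumption on the eigenvalues. Suppose that $V$ has a pale block $V_i$. Then $\Lambda V_i$ is a $\Gamma$-equivariant retract of $R$, so $\E(R)$ maps onto the symmetric algebra $S(V_i^*)$. The image of $\E(H)$ consists of invariants, so $S(V_i^*)$ is integral over its $\Gamma$-invariants. All orbits of $\Gamma$ on $V_i^*$ are then finite. This is impossible, since some $N_{ji}$ is non-zero. Only the domains and the family (J) remain.

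Conversely, let $V$ belong to (J). The spaces $\E^0(R)$ and $\E^1(R)$ vanish in the degree of the class $f_j$ of Proposition~\ref{jfamily}. By \eqref{lhs}, $f_j$ lifts to $\Ext_H^2(\kk,\kk_\chi)$ for some $\chi\in X$. So a power of $f_j$ lifts to a class $e_j\in\E(H)$, and $\E(R)$ is finite over the $e_j$. If $R$ is a domain, we take the empty family of classes and use Proposition~\ref{domain}.

In both cases $\Ext_R^\bullet(\kappa,\kk)$ is finite dimensional, so $\kappa$ has a finite resolution by finitely generated free $R$-modules. Let $M$ be a finite dimensional $H$-module. Then $\Ext^\bullet_R(\kappa,M)$ is finite dimensional, and by \eqref{lhs} so is $\Ext_H^\bullet(\kappa,M)$. Hence $\Ext^\bullet_H(\kk,M)$ is finite over the polynomial ring in the $e_j$. Taking $M=\kk$ shows that $\E(H)$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
Let $\Gamma=\mathbb Z^2$ have basis $g,h$. Let $V$ have basis $x,y$ in degree $g$ and $w$ in degree $h$, with
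\[
g\cdot x=x,\quad g\cdot y=y+x,\quad g\cdot w=w,\qquad h\cdot x=x,\quad h\cdot y=y-\tfrac12x,\quad h\cdot w=-w .
\]
This is a Jordan block and a point with $m=1$. By \eqref{string}, $R=Q[y;\id,\delta]$, where
\[
Q=\Lambda(z_0,z_1)\ox\kk[x],\qquad \delta z_0=z_1,\quad\delta z_1=0,\quad\delta x\in\kk x^2 .
\]
Thus $H$ is obtained from a finite dimensional algebra by Ore and skew Laurent extensions, and is noetherian. It has finite Gelfand--Kirillov dimension because $R$ does and $\Gamma$ acts locally finitely.

We say that an element of degree $g^lh^n$ has bidegree $(l,n)$. For fixed $n$, the space $\E(Q)$ is the sum of two $\delta^*$-stable subspaces of dimension $n+1$. They lie in the degrees $0\le l\le n$ and $1\le l\le n+1$, and $\delta^*$ is a single nilpotent Jordan block on each. By \eqref{wang}, $\E(R)$ is non-zero in bidegree $(l,n)$ exactly when
\[
l\in\{0,\ 1,\ n+1,\ n+2\}.
\]
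In this bidegree $g$ acts unipotently, and $h$ has the single eigenvalue $(-1)^n$. By \eqref{lhs}, $\E(H)$ is non-zero exactly in those of these bidegrees for which $n$ is even.

If $l>0$, only finitely many multiples of $(l,n)$ have this form. So every homogeneous class with $l>0$ is nilpotent. If the graded commutative ring $\E(H)$ were finitely generated, $l$ would be bounded on it. But $\E(H)$ is non-zero in bidegree $(n+1,n)$ for every even $n$.
\end{proof}

\end{document}
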